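\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bits}{\operatorname{bits}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Series Solvability Of A Single Differential Equation Is Undecidable}
\author{Claude}
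\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether one algebraic ordinary differential equation in one unknown has a Laurent or Puiseux series solution, and that the existence of a nonsingular power series solution is undecidable already in order five.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a negative solution to the basic decision problem for local solutions of an algebraic differential equation
\begin{equation}\label{E:ade}
F(x,y,y',\ldots,y^{(d)})=0,
\end{equation}
where $F$ is a polynomial with integer coefficients.
The problem is to tell, from $F$, whether \eqref{E:ade} has a solution of the form $y=\sum c_\lambda x^\lambda$.

When no derivatives occur, Newton's polygon produces a solution with rational exponents.
For differential equations there may be no such solution, as $xy'=1$ shows.
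There may also be infinitely many possibilities for the first exponent: every monomial $x^\lambda$ satisfies $xyy''-x(y')^2+yy'=0$.
A search for a solution can therefore have infinitely many branches, any of which may die at a late stage.

Polygon methods for differential equations go back to Briot and Bouquet \cite{BB56} and Fine \cite{Fin89}.
Denef and Lipshitz \cite[\S 3]{DL84} proved that solvability in $\CC[[x]]$ is decidable, even for systems.
Singer observed that the answer changes for systems if one asks for nonzero power series or for Laurent series (see \cite{Sin78} and \cite[\S 3]{DL84}).
The reason is that $m'=0$, $xX'=mX$ and $X\neq 0$ force $m$ to be an integer, so that Hilbert's tenth problem applies.
Grigoriev and Singer \cite{GS91} showed how to enumerate the solutions with real exponents of a single equation, and proved that the existence of such solutions is undecidable for systems.
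These negative results all use many unknown functions.
For one equation in one unknown, Denef and Lipshitz \cite{DL89} proved undecidability of some global analytic questions; see also the survey \cite{Poo14}.
To our knowledge the formal problem for a single equation has remained open, as have the corresponding problems for polynomial and rational solutions.
Degree bounds or algorithms are known for special classes, for instance in \cite{Ere98}, \cite{VZ20} and \cite{CFS21}.

We now give the formal statements.
Let $\HH$ be the field of series $\sum c_\lambda x^\lambda$ with complex coefficients and a well-ordered set of real exponents.
It contains the Laurent series and the Puiseux series.

\begin{theorem}\label{T:main}
From a Turing machine $\Tcal$ one can compute an equation \eqref{E:ade} of order at most $29$ with the following properties.
\begin{enumerate}
\item If $\Tcal$ halts, then the equation has a nonzero solution in $\QQ[x^{-1}]$.
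\item If $\Tcal$ does not halt, then the equation has no solution in $\HH$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:classes}
For each of the following classes, it is undecidable whether an equation \eqref{E:ade} of order at most $29$ has a solution in the class: Laurent series; Puiseux series; series with real exponents; nonzero power series; polynomials; rational functions; algebraic functions.
\end{corollary}

A solution $y$ of an equation \eqref{E:ade} of order $d$ is \defi{nonsingular} if the separant $\partial F/\partial y^{(d)}$, evaluated at $y$, is not the zero series.
The solutions constructed for Theorem~\ref{T:main} are singular, and one might hope that nonsingular solutions are easier to detect.
They are not, and for them we can reach a much smaller order.
Let $\Ocal$ be the ring of convergent power series with rational coefficients.

\begin{theorem}\label{T:five}
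Let $R$ be a set of series.
\begin{enumerate}
\item If $\Ocal\subset R\subset \CC((x))$, then it is undecidable whether an equation \eqref{E:ade} of order at most $5$ has a nonsingular solution in $R$.
\item If $\Ocal[x^{-1}]\subset R\subset \HH$, then the same holds for equations of order at most $8$.
\end{enumerate}
\end{theorem}

The case $R=\CC[[x]]$ shows that the algorithm of Denef and Lipshitz cannot be modified so as to discard singular solutions.
We do not determine the least possible order in either theorem.
The next statement indicates how little room is left for a positive result in Theorem~\ref{T:five}(1).

\begin{proposition}\label{P:three}
Suppose that there is an algorithm which decides whether an equation of order at most $3$ has a nonsingular solution in $\CC[[x]]$.
Then one can decide whether an integer linear recurrence sequence has a zero term (the Skolem problem), and whether a polynomial equation in two variables has a solution in positive integers.
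\end{proposition}

We know of no algorithm for either of these two problems.

\subsection{Strategy of proof}

Singer's construction stores each unknown integer in the exponent of a separate unknown function.
It is natural to try to store $k$ integers in the single function
$$h=\gamma_1x^{\lambda_1}+\cdots+\gamma_kx^{\lambda_k}.$$
Such sums are cut out by a Hankel determinant, and the symmetric functions of the $\lambda_i$ are quotients of Hankel minors (Section~\ref{S:hankel}).
\medskip

\noindent\underline{\emph{Obstacles}}: three things go wrong.
\begin{enumerate}
\item Sums with fewer than $k$ terms satisfy all of the resulting equations, and we have no inequation with which to remove them.
\item Outside of $\CC((x))$ the exponents need not be integers.
\item We get two equations. Since $\HH$ is algebraically closed, no polynomial in two variables vanishes only at the origin of $\HH^2$.
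\end{enumerate}
\medskip

\noindent\underline{\emph{Forcing many terms}}:
One substitution removes the first two obstacles.
We put
$$h=(1-x^{-1})^k\,(1+x^ky^{(k)})-1.$$
For \emph{every} series $y$, this $h$ has at least $k$ terms whose exponents are negative integers (Proposition~\ref{P:forcing}).
The reason is that $x^ky^{(k)}$ has a gap of length $k$, and that a sparse polynomial cannot vanish to high order at $1$.
\medskip

\noindent\underline{\emph{Merging equations}}:
For the third obstacle we use a cubic \emph{differential} form whose only zero in $\HH^2$ is the origin (Proposition~\ref{P:merge}).
It comes from a second order equation for which each attempt at a series solution runs into a logarithm.
\medskip

\noindent\underline{\emph{Getting down to order five}}:
Each unknown integer costs two orders, one for the integer and one for its monomial.
Diophantine equations in nine unknowns lead in this way to order $17$.
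To prove Theorem~\ref{T:five} we abandon Diophantine equations and use only two integers.
The first one, $m$, contains a whole computation in its binary digits.
The square $m^2$ contains a shifted copy of these digits, which lets a finite automaton compare consecutive configurations (Section~\ref{S:squaring}).
Christol's construction turns the verdict of the automaton into the parity of a coefficient $E(m)$ of an algebraic series (Section~\ref{S:lifting}).
The second integer, $n$, witnesses that this coefficient is odd.
The fifth order is spent on a linear equation which is solvable exactly when $E(m)=2n-1$.

\subsection{The Newton polygon algorithm}

For each fixed $N$, solvability of \eqref{E:ade} in $x^{-N}\CC[[x]]$ is decidable by \cite{DL84}.
So Theorem~\ref{T:main} locates the difficulty in the very first step of the polygon method: the least pole order of a Laurent solution has no computable bound in terms of $F$.
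The smallest case of our substitution shows how unbounded pole orders arise.

\begin{example}
Let $\theta=x\,d/dx$ and $h=(1-x^{-1})(1+xy')-1$, and consider the third order equation
$$h\,\theta^2h-(\theta h)^2=0.$$
It says that $h$ has at most one term.
Its solutions in $\HH$ are exactly
$$y=c-\sum_{j=1}^{n-1}\frac{x^{-j}}{j},\qquad c\in\CC,\quad n=1,2,3,\ldots,$$
with $h=-x^{-n}$.
These are the truncations of $c+\log(1-x^{-1})$.
Neither $h=0$ nor a non-integral value of $n$ occurs.
\end{example}

\section{Background}

We write $\NN=\{0,1,2,\ldots\}$. Turing machines are always started on the empty tape.

\subsection{Notation and Conventions for Series}

For $f\in\HH$ we write $[x^\lambda]f$ for the coefficient of $x^\lambda$, and $\val(f)$ for the least exponent that occurs in $f$, with $\val(0)=\infty$.
We mostly use the derivation $\theta=x\,d/dx$, which multiplies the coefficient of $x^\lambda$ by $\lambda$.
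Its constants in $\HH$ are the complex numbers, and $\val(\theta f)\geq\val(f)$.
Comparing coefficients gives the following.

\begin{lemma}\label{L:resonance}
\begin{enumerate}
\item If $m\in\CC$ and $0\neq X\in\HH$ satisfy $\theta X=mX$, then $m\in\RR$ and $X=\gamma x^m$ with $\gamma\in\CC^\times$.
\item Let $K\in\ZZ$ and $f\in\HH$. The equation $(\theta-K)u=f$ has a solution in $\HH$ if and only if $[x^K]f=0$. If moreover $f$ lies in $\Ocal$ or in $\Ocal[x^{-1}]$, then there is a solution in the same ring.
\end{enumerate}
\end{lemma}

\subsection{Differential Polynomials}

We write $\ZZ[x]\{y\}$ and $\QQ(x)\{y\}$ for rings of differential polynomials, and $\QQ(x)\langle v\rangle$ for the differential field generated by a tuple $v$.
The separant of $F$ is denoted by $S_F$.

\begin{definition}
A \defi{system} is a finite set of polynomial differential equations and inequations over $\QQ(x)$ in finitely many unknowns.
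It has \defi{dimension at most $d$} if, for each of its solutions $v$ in a differential field containing $\QQ(x)$, the field $\QQ(x)\langle v\rangle$ has transcendence degree at most $d$ over $\QQ(x)$.
\end{definition}

When we write an equation with denominators, it is understood that they are cleared and that their nonvanishing is added to the system.
The following facts are standard; see \cite[Chapter II]{Rit50}, \cite[Chapter II]{Kol73}, \cite{Sei56} and \cite{Mar96}.

\begin{theorem}\label{T:standard}
\begin{enumerate}
\item \label{I:primitive} If $\QQ(x)\langle v_1,\ldots,v_s\rangle$ has finite transcendence degree $d$ over $\QQ(x)$, then it equals $\QQ(x)\langle\eta\rangle$ for some $\eta=\sum p_iv_i$ with $p_i\in\ZZ[x]$.
\item \label{I:minimal} Such an $\eta$ is a nonsingular zero of an irreducible $F_0\in\QQ(x)\{y\}$ of order $d$, and is not a zero of any nonzero differential polynomial of lower order. A differential polynomial over $\QQ(x)$ that vanishes at $\eta$ vanishes at every nonsingular zero of $F_0$.
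\item \label{I:decidable} A first order sentence with parameters in $\QQ(x)$ has the same truth value in all differentially closed fields containing $\QQ(x)$, and this truth value can be computed.
\end{enumerate}
\end{theorem}

\subsection{Diophantine Equations and Automata}

Theorem~\ref{T:main} uses Matiyasevich's nine unknowns theorem.

\begin{theorem}[see \cite{Jon82}]\label{T:nine}
From a Turing machine $\Tcal$ one can compute a polynomial $P\in\ZZ[n_1,\ldots,n_9]$ which has a zero in $\NN^9$ if and only if $\Tcal$ halts.
\end{theorem}

Theorem~\ref{T:five} uses automata instead.

\begin{definition}
A set $A\subset\NN^2$ is \defi{automatic} if some finite automaton accepts exactly the pairs in $A$.
Here the automaton reads the binary digits of the two numbers in parallel, least significant first, followed by an arbitrary number of zeros.
\end{definition}

For $m\in\NN$ let $\bits(m)\subset\NN$ be the set of positions of the ones in the binary expansion of $m$.
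By Lucas' theorem, $\binom{m}{i}$ is odd if and only if $\bits(i)\subset\bits(m)$.

\section{Merging Two Equations Into One}

\begin{lemma}\label{L:no-solution}
The differential polynomial
$$D(r)=\theta^2r-3\theta r-2(r^3-r)-x(1-r^2)-x^4$$
has no zero in $\HH$.
\end{lemma}

\begin{proof}
Suppose that $D(r)=0$.
If $\val(r)<0$, then $2r^3$ has smaller valuation than every other term, which is impossible.
So $\val(r)\geq0$, and the constant term $r_0$ of $r$ satisfies $r_0^3=r_0$.

Suppose first that $r_0=0$. The equation reads
$$(\theta-1)(\theta-2)r=x+x^4+2r^3-xr^2.$$
If $0<\val(r)<1$, then the left side has valuation $\val(r)$ and the right side has larger valuation.
If $\val(r)\geq1$,then the coefficient of $x$ is $0$ on the left and $1$ on the right.

Now suppose that $r=\pm1+s$ with $\val(s)>0$. The equation reads
$$(\theta-4)(\theta+1)s=x^4+s\,(\pm6s+2s^2\mp2x-xs).$$
If $\val(s)<4$, then the left side has valuation $\val(s)$ and the right side has larger valuation.
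If $\val(s)\geq4$,
then the coefficient of $x^4$ is $0$ on the left and $1$ on the right.
\end{proof}

\begin{proposition}\label{P:merge}
There is a differential polynomial $\Phi\in\ZZ[x]\{f,g\}$ of order $2$ whose only zero in $\HH^2$ is $(0,0)$.
\end{proposition}

\begin{proof}
Let $\Phi(f,g)=g^3D(f/g)$.
With $W=g\,\theta f-f\,\theta g$ this is
$$\Phi=g\,\theta W-2W\,\theta g-3gW-2(f^3-fg^2)-xg(g^2-f^2)-x^4g^3.$$
If $g\neq0$, then $\Phi(f,g)\neq0$ by Lemma~\ref{L:no-solution}. Finally, $\Phi(f,0)=-2f^3$.
\end{proof}

\section{The Hankel Trick}\label{S:hankel}

This section is Prony's classical method for recovering the exponents of an exponential sum, written in terms of $\theta$.

\begin{definition}
The $j$th \defi{Hankel determinant} of $h$ is
$H_j(h)=\det\,(\theta^{a+b}h)_{0\leq a,b<j}$.
It has order $2j-2$ in $h$.
\end{definition}

\begin{lemma}\label{L:hankel}
Let $h\in\HH$. Then $H_j(h)=0$ if and only if $h$ has fewer than $j$ nonzero terms.
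\end{lemma}

\begin{proof}
The determinant $H_j(h)$ is the Wronskian of $h,\theta h,\ldots,\theta^{j-1}h$ with respect to $\theta$.
It vanishes if and only if $p(\theta)h=0$ for some nonzero complex polynomial $p$ of degree less than $j$.
This equation says that every exponent of $h$ is a root of $p$.
\end{proof}

\begin{lemma}[Hankel Trick]\label{L:symmetric}
From a symmetric polynomial $Q\in\ZZ[\lambda_1,\ldots,\lambda_k]$ one can compute $Q^\sharp\in\ZZ[x]\{h\}$, of order at most $2k-1$, with the following property.
If $h\in\HH$ has exactly $k$ terms, with exponents $\lambda_1,\ldots,\lambda_k$, then
$$Q^\sharp(h)=0\iff Q(\lambda_1,\ldots,\lambda_k)=0.$$
\end{lemma}

\begin{proof}
Define differential polynomials $C_0,\ldots,C_k$ by
$$\det\begin{pmatrix}
h&\theta h&\cdots&\theta^kh\\
\vdots&\vdots&&\vdots\\
\theta^{k-1}h&\theta^kh&\cdots&\theta^{2k-1}h\\
1&\Lambda&\cdots&\Lambda^k
\end{pmatrix}=\sum_{j=0}^k(-1)^jC_j(h)\,\Lambda^{k-j}.$$
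Let $h$ be as in the statement. Then $C_0(h)=H_k(h)\neq0$ by Lemma~\ref{L:hankel}.
The first $k$ rows lie in the $\HH$-span of the $k$ vectors $(1,\lambda_i,\ldots,\lambda_i^k)$, so the determinant vanishes at $\Lambda=\lambda_i$ for each $i$.
Hence $C_j(h)/C_0(h)$ is the $j$th elementary symmetric function $e_j$ of the exponents.
Write $Q=\widetilde Q(e_1,\ldots,e_k)$ with $\widetilde Q$ an integer polynomial of degree at most $N$, and take
$Q^\sharp=C_0^N\,\widetilde Q(C_1/C_0,\ldots,C_k/C_0)$.
\end{proof}

\section{Forcing Integer Exponents}

Fix $k\geq1$ and write $t=x^{-1}$.
The first part of the next lemma is due to Haj\'os \cite{Haj53}.

\begin{lemma}\label{L:hajos}
\begin{enumerate}
\item A nonzero polynomial in $\CC[t]$ which is divisible by $(1-t)^k$ has at least $k+1$ terms.
\item For distinct positive integers $n_1,\ldots,n_k$ there are nonzero rational numbers $\gamma_i$ such that $(1-t)^k$ divides $1+\sum_i\gamma_it^{n_i}$.
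\end{enumerate}
\end{lemma}

\begin{proof}
A polynomial $\sum c_nt^n$ is divisible by $(1-t)^k$ if and only if $\sum c_nn^a=0$ for $0\leq a<k$.
If at most $k$ of the $c_n$ are allowed to be nonzero, then this Vandermonde system has only the zero solution. This is (1).
In (2) the same conditions form an invertible linear system for the $\gamma_i$, and no $\gamma_i$ vanishes by (1).
\end{proof}

\begin{proposition}\label{P:forcing}
For $y\in\HH$ let
$h(y)=(1-t)^k(1+x^ky^{(k)})-1$.
\begin{enumerate}
\item For every $y\in\HH$, at least $k$ exponents of $h(y)$ are negative integers.
\item Every set of $k$ negative integers is the set of exponents of $h(y)$ for some nonzero $y\in\QQ[t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g=1+x^ky^{(k)}=1+\theta(\theta-1)\cdots(\theta-k+1)y$.
Then $[x^0]g=1$, and $[x^j]g=0$ for $j=1,\ldots,k-1$.
Let $g_-$ be the sum of the terms of $g$ with exponents in $\{0,-1,-2,\ldots\}$.
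This is a polynomial in $t$ with constant term $1$.
Every other exponent of $g$ is either not an integer or at least $k$.
Multiplication by $(1-t)^k$ lowers exponents by integers between $0$ and $k$, so these other terms do not contribute to negative integer exponents.
Thus the part of $h(y)$ with negative integer exponents is $(1-t)^kg_--1$.
It has at least $k$ terms by Lemma~\ref{L:hajos}(1).

For (2), let the set be $\{-n_1,\ldots,-n_k\}$, and use Lemma~\ref{L:hajos}(2) to write $1+\sum\gamma_it^{n_i}=(1-t)^kg$ with $g\in1+t\,\QQ[t]$.
The operator $\theta(\theta-1)\cdots(\theta-k+1)$ is bijective on $t\,\QQ[t]$ and kills constants.
So $g=1+x^ky^{(k)}$ for some $y\in1+t\,\QQ[t]$, and then $h(y)=\sum\gamma_it^{n_i}$.
\end{proof}

\section{Series Solvability Is Undecidable}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $k=9$ and let $P$ be given by Theorem~\ref{T:nine}.
Put
$$Q(\lambda_1,\ldots,\lambda_k)=\prod_{\phi}P(-1-\lambda_{\phi(1)},\ldots,-1-\lambda_{\phi(k)}),$$
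where $\phi$ runs over all maps from $\{1,\ldots,k\}$ to itself.
This polynomial is symmetric.
It vanishes at some tuple of distinct negative integers if and only if $P$ has a zero in $\NN^k$, that is, if and only if $\Tcal$ halts.
With $h(y)$ as in Proposition~\ref{P:forcing}, let
$$F(y)=x^N\,\Phi\bigl(H_{k+1}(h(y)),\,Q^\sharp(h(y))\bigr),$$
where $N$ is large enough that $F\in\ZZ[x]\{y\}$.
The order of $F$ is at most $k+2k+2=29$.
By Proposition~\ref{P:merge}, a series $y\in\HH$ is a zero of $F$ if and only if
\begin{equation}\label{E:pair}
H_{k+1}(h(y))=0\quad\text{and}\quad Q^\sharp(h(y))=0.
\end{equation}

Suppose that $y\in\HH$ satisfies \eqref{E:pair}.
By Lemma~\ref{L:hankel}, $h(y)$ has at most $k$ terms.
By Proposition~\ref{P:forcing}(1) it has exactly $k$ terms, and all of its exponents are negative integers.
By Lemma~\ref{L:symmetric} they form a zero of $Q$, so $\Tcal$ halts.

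Conversely, suppose that $\Tcal$ halts.
Apply Proposition~\ref{P:forcing}(2) to a zero of $Q$ in distinct negative integers.
The resulting nonzero $y\in\QQ[x^{-1}]$ satisfies \eqref{E:pair}, by the same two lemmas.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:classes}]
Theorem~\ref{T:main} covers every class between $\QQ[x^{-1}]$ and $\HH$.
This includes the rational functions and, through their Puiseux expansions, the algebraic functions.
For polynomials, change the independent variable from $x$ to $1/x$.
For nonzero power series, replace $F(y)$ by $y^NF(1/y)$ with $N$ large enough to clear denominators.
Inversion matches the nonzero solutions of the two equations, and the inverse of a nonzero element of $\QQ[x^{-1}]$ is a power series.
Neither change raises the order.
\end{proof}

\section{From Systems to Nonsingular Solutions}

The rest of the paper proves Theorem~\ref{T:five} and Proposition~\ref{P:three}.
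We first use primitive elements to pass from a system to single equations without raising the order.

\begin{proposition}\label{P:charts}
From a system $\Sigma$ of dimension at most $d$ one can compute finitely many $F_1,\ldots,F_l\in\ZZ[x]\{y\}$, of order at most $d$, such that the following hold in every differential field $L\supset\QQ(x)$.
\begin{enumerate}
\item If some $F_j$ has a nonsingular solution in $L$, then $\Sigma$ has a solution in $L$.
\item If $v$ is a solution of $\Sigma$ in $L$, then some $\ZZ[x]$-linear combination of the coordinates of $v$ is a nonsingular solution of some $F_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v=(v_1,\ldots,v_s)$ be the unknowns of $\Sigma$.
A \defi{chart} consists of $F\in\ZZ[x]\{y\}$ of order at most $d$, a vector $p\in\ZZ[x]^s$, and $A_1,\ldots,A_s,B\in\QQ(x)\{y\}$, subject to one condition: at every nonsingular zero $\xi$ of $F$, we have $B(\xi)\neq0$ and $(A_i(\xi)/B(\xi))_i$ solves $\Sigma$.
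The chart \defi{covers} $v$ if $\sum p_iv_i$ is a nonsingular zero of $F$.
It suffices to compute finitely many charts which together cover all solutions of $\Sigma$.
\medskip

\noindent\emph{Every solution is covered by a chart}:
Given a solution $v$, take $\eta=\sum p_iv_i$ and $F_0$ as in Theorem~\ref{T:standard}, and write $v_i=A_i(\eta)/B(\eta)$.
Substitute $A_i/B$ into $\Sigma$ and clear denominators by powers of $B$.
The resulting equations hold at $\eta$, hence at all nonsingular zeros of $F_0$.
Let $C$ be the product of $B$ and the left sides of the resulting inequations, so that $C(\eta)\neq0$.

Reducing by the derivatives of $F_0$ gives $S_{F_0}^jC\equiv C_1$ modulo the differential ideal $[F_0]$, for some $j$ and some $C_1$ whose order is at most that of $F_0$.
Since $C_1(\eta)\neq0$, the irreducible polynomial $F_0$ does not divide $C_1$.
So the ideal $(F_0,C_1)$ contains a nonzero $G$ which does not involve the highest derivative of $F_0$ or any later one.
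In particular $G(\eta)\neq0$.
Scale $G$ so that $F=GF_0$ lies in $\ZZ[x]\{y\}$.
Then $S_F=GS_{F_0}$, so the nonsingular zeros of $F$ are the nonsingular zeros of $F_0$ at which $G\neq0$.
At these $C_1\neq0$, and therefore $C\neq0$.
Thus we have a chart, and it covers $v$.
\medskip

\noindent\emph{Finitely many charts can be found}:
By the compactness theorem, applied to differentially closed fields containing $\QQ(x)$, finitely many charts cover all solutions.
That a given finite list consists of charts and covers all solutions is a first order sentence.
It is decidable by Theorem~\ref{T:standard}(\ref{I:decidable}), so a search through all finite lists terminates.
The conclusion holds in every $L$, because $L$ embeds in a differentially closed field.
\end{proof}

Over $\CC((x))$ we can restrict valuations without raising the dimension, by the following familiar device.

\begin{lemma}\label{L:valuation}
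Let $a\in\CC((x))$. The equation $xw^2=x+a^2$ has a solution in $\CC((x))$ if and only if $\val(a)\geq1$.
If $a\in x\Ocal$, then it has a solution in $\Ocal$.
\end{lemma}

\begin{proof}
If $\val(a)\leq0$, then $1+a^2/x$ has odd valuation. Otherwise use the binomial series.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:three}]
Let $\rho=\sum a_jx^j\in\QQ(x)$ be the generating function of a linear recurrence sequence.
The system
$$\theta m=0,\quad\theta X=mX,\quad X\neq0,\quad xw^2=x+X^2,\quad(\theta-m)u=\rho$$
has dimension at most $3$.
By Lemmas~\ref{L:resonance} and~\ref{L:valuation}, it has a solution in $\CC((x))$ if and only if $a_m=0$ for some $m\geq1$, and in that case it has one in $\Ocal$.
For a nonzero $P\in\ZZ[m,n]$, take the first four conditions, a second copy of them for $n$, and the equation $P(m,n)=0$.
This system also has dimension at most $3$.
It has a solution in $\CC((x))$ if and only if $P$ has a zero in positive integers, and in that case it has one in $\Ocal$.
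Now apply Proposition~\ref{P:charts} to the two systems.
\end{proof}

\section{The Squaring Trick}\label{S:squaring}

It is well known that a finite automaton can check a computation if it sees the computation alongside a shifted copy; compare \cite{ESS17}.
We obtain the shifted copy from the cross term in $(2^a+M)^2$.

\begin{proposition}[Squaring Trick]\label{P:squaring}
From a Turing machine $\Tcal$ one can compute an automatic set $A\subset\NN^2\setminus\{(0,0)\}$ such that $\Tcal$ halts if and only if
\begin{equation}\label{E:parity}
\sum_{(i,j)\in A,\ i+j=m}\binom{m^2}{i}
\end{equation}
is odd for some $m\geq1$.
\end{proposition}

\begin{proof}
We may assume that the tape of $\Tcal$ is infinite to the right only, that the head never leaves it, and that the initial state is not a halting state.
Let $\Gamma$ be the alphabet consisting of the tape symbols, the pairs of a state and a tape symbol, and a separator $\#$.
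One step of $\Tcal$ is given by a local rule $f\colon\Gamma^3\to\Gamma$.
We arrange that $f(\alpha,\beta,\gamma)=\#$ if and only if $\beta=\#$, and that a head which moves onto $\#$ disappears.
For a word $c$ without separators, let $f(c)$ be the result of applying the rule to each letter of $c$ inside $\#c\#$.
Call $c$ \defi{initial} if it is blank, with the head on its first letter in the initial state, and \defi{halting} if it contains a halting state.
Then $\Tcal$ halts if and only if $f^r(c)$ is halting for some initial $c$ and some $r\geq1$.
\medskip

\noindent\emph{The encoding}:
Identify $\Gamma$ with $\{0,\ldots,|\Gamma|-1\}$ so that $\#=0$, and let $L=2|\Gamma|$.
Consider the words
$$w_0w_1\cdots w_{N+1}=\#\,c_0\,\#\,c_1\,\#\cdots\#\,c_r\,\#\,\#,\qquad r\geq1,$$
in which the $c_i$ contain no separators, $c_0$ is halting and $c_r$ is initial.
They form a regular language.
Call an integer \defi{admissible} if it has the form
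$$m=2^a+M,\qquad M=\sum_{t=0}^{N+1}2^{b+Lt+2w_t},$$
where $w$ is such a word, $a=Ls-1$ for some $s\geq1$, and $b>a$ is odd.
All of these data are determined by $m$.
Indeed, $a$ and $b$ are the two least elements of $\bits(m)$, and $\ell=b+L(N+1)$ is the greatest.
Let $s_0=|c_0|+1\leq N$ be the position of the second separator, and put
$$\Pi(m)=\{\,b+Lt+2f(w_{t-1},w_t,w_{t+1}) : s_0\leq t\leq N\,\}.$$

Let $B$ be the set of pairs $(m,i)$ such that $m$ is admissible and
$\Pi(m)\subset\bits(i)\subset[b,\ell)$.
An automaton can recognize $B$ by counting positions modulo $L$ and remembering three consecutive blocks of $L$ digits.
Since an automaton can also add, the set $A=\{(i,j):(i+j,i)\in B\}$ is automatic.
It does not contain $(0,0)$.

If $m$ is not admissible, then the sum \eqref{E:parity} is empty.
If $m$ is admissible, then every $i$ with $(m,i)\in B$ satisfies $i<2^\ell\leq m$, and so occurs in the sum.
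By Lucas' theorem, the sum has the same parity as the number of sets $I$ with $\Pi(m)\subset I\subset\bits(m^2)\cap[b,\ell)$.
It is therefore odd if and only if
\begin{equation}\label{E:match}
\bits(m^2)\cap[b,\ell)=\Pi(m).
\end{equation}

\noindent\emph{The digits of the square}:
For admissible $m$ we have $m^2=2^{2a}+2^{Ls}M+M^2$.
All ones of $2^{Ls}M$ are in odd positions, $2a<2b$, and $M^2$ is an odd multiple of $2^{2b}$.
Hence
\begin{equation}\label{E:digits}
2b\in\bits(m^2),\qquad
\bits(m^2)\cap[0,2b)=\bigl(\{2a\}\cup\bits(2^{Ls}M)\bigr)\cap[0,2b).
\end{equation}
Moreover,
\begin{equation}\label{E:shift}
\bits(2^{Ls}M)\cap[b,\ell)=\{\,b+Lt+2w_{t-s}: s\leq t\leq N\,\}.
\end{equation}

\noindent\emph{A match gives a computation}:
Suppose that \eqref{E:match} holds.
All elements of $\Pi(m)$ are odd, so $2b\geq\ell$ by the first part of \eqref{E:digits}.
By the second part, $\Pi(m)$ is the set \eqref{E:shift}.
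This means that $s=s_0$ and
$$w_{t-s}=f(w_{t-1},w_t,w_{t+1})\quad\text{for }s\leq t\leq N.$$
In this range $w_t=\#$ if and only if $w_{t-s}=\#$.
So the separators among $w_0,\ldots,w_N$ are exactly at the multiples of $s$.
Thus all $c_i$ have length $s-1$, and $c_{i-1}=f(c_i)$ for $1\leq i\leq r$.
Therefore $\Tcal$ halts.
\medskip

\noindent\emph{A computation gives a match}:
If $\Tcal$ halts, choose an initial $c_r$ and $r\geq 1$ such that the words $c_{i-1}=f(c_i)$ end with a halting $c_0$.
Take $s=s_0$, and take an odd $b$ larger than both $2a$ and $L(N+1)$.
Then $2a<b$ and $\ell<2b$, so \eqref{E:digits} and \eqref{E:shift} give \eqref{E:match}.
\end{proof}

\section{Lifting Automata to Algebraic Series}\label{S:lifting}

The generating series of an automatic set is algebraic over $\FF_2(U,V)$, by Salon's version \cite{Sal87} of Christol's theorem \cite{Chr79}.
Lifts of such series to characteristic zero appear in \cite{DL87}.
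We need an explicit lift, together with a way to tell it apart from its conjugates.

\begin{proposition}\label{P:lift}
From an automatic set $A\subset\NN^2\setminus\{(0,0)\}$ one can compute a system of polynomial equations
\begin{equation}\label{E:fixed}
z_\kappa=G_\kappa(U,V,z_1,\ldots,z_q),\qquad1\leq\kappa\leq q,
\end{equation}
and a linear form $\psi(z)$, all with integer coefficients, with the following properties.
\begin{enumerate}
\item \label{I:series} The system has a solution $\zeta(U,V)$ in convergent power series with nonnegative integer coefficients and no constant terms. The coefficient $\sigma_{ij}$ of $U^iV^j$ in $\zeta_1$ is odd if and only if $(i,j)\in A$.
\item \label{I:finite} In any field of characteristic zero, each solution $z$ is algebraic over $\QQ(U,V)$.
\item \label{I:branch} If $U,V\in x\CC[[x]]$, and $z\in\HH^q$ is a solution with $\val(\psi(z))>0$, then $z=\zeta(U,V)$.
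\end{enumerate}
\end{proposition}

\begin{proof}
Take a deterministic automaton for $A$ with states $1,\ldots,q$, all reachable from the initial state $1$.
Let $\delta(\kappa,a,b)$ be the state reached from $\kappa$ on the digits $(a,b)\in\{0,1\}^2$.
Let $\alpha_\kappa$ be $1$ if $\kappa$ is accepting and $0$ otherwise.
Then $\alpha_1=0$, and $\alpha_{\delta(\kappa,0,0)}=\alpha_\kappa$ because trailing zeros do not affect acceptance.
Define
$$G_\kappa=2z_\kappa^3+\sum_{(a,b)}U^aV^bz_{\delta(\kappa,a,b)}^2+\sum_{(a,b)\neq(0,0)}\alpha_{\delta(\kappa,a,b)}U^aV^b.$$

The map $z\mapsto G(U,V,z)$ is a contraction on tuples of power series without constant terms, over $\ZZ$ and also over $\FF_2$.
So it has a unique fixed point $\zeta$ over $\ZZ$, whose coefficients are nonnegative, and the reduction of $\zeta$ is the unique fixed point over $\FF_2$.
The series $\zeta$ converges by the implicit function theorem.
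Let $\phi_\kappa\in\FF_2[[U,V]]$ be the sum of $U^iV^j$ over the pairs $(i,j)$ accepted from the state $\kappa$.
Sorting these pairs by their first digits gives
$$\phi_\kappa=\sum_{(a,b)}U^aV^b\phi_{\delta(\kappa,a,b)}(U^2,V^2)=\sum_{(a,b)}U^aV^b\phi_{\delta(\kappa,a,b)}^2.$$
It follows that $(\phi_\kappa-\alpha_\kappa)_\kappa$ is the fixed point over $\FF_2$. This proves (\ref{I:series}).

The equations \eqref{E:fixed} express each $z_\kappa^3$ as a polynomial of total degree at most $2$ in $z$, with coefficients in $\QQ[U,V]$.
So they define a finite $\QQ[U,V]$-algebra, which proves (\ref{I:finite}).

In particular, for $U=V=0$ the system has finitely many complex solutions, and these can be computed.
Choose $\psi$ so that it vanishes at none of them except $0$.
Let $U,V,z$ be as in (\ref{I:branch}), and let $z_\kappa$ have the least valuation among the coordinates of $z$.
If this valuation were negative, then $2z_\kappa^3$ would have smaller valuation than every other term of the $\kappa$th equation.
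So all valuations are nonnegative, and the constant terms of $z$ solve the system for $U=V=0$.
They are zero by the choice of $\psi$.
Now both $z$ and $\zeta(U,V)$ have coordinates of positive valuation.
If they were different, applying $G$ would strictly increase the least valuation of a coordinate of their difference.
This is impossible, since both are fixed points.
\end{proof}

\section{Undecidability in Order Five}

Let $\Tcal$ be a Turing machine.
Let $A$ be given by Proposition~\ref{P:squaring}, and let $G$, $\psi$, $\zeta$ and $\sigma_{ij}$ be given by Proposition~\ref{P:lift}.
For $m\geq1$ put
$$E(m)=\sum_{i+j=m}\sigma_{ij}\binom{m^2}{i}\in\NN.$$
This has the same parity as \eqref{E:parity}. Therefore
\begin{equation}\label{E:halting}
\Tcal\text{ halts}\iff E(m)=2n-1\text{ for some positive integers }m,n.
\end{equation}

\begin{definition}
The \defi{core system} has the unknowns $m,n,X,Z,u,z_1,\ldots,z_q$.
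With the abbreviations
$$S=XZ,\qquad T=xXZ,\qquad K=2m(m+n)+m,$$
it consists of
\begin{gather}
\theta m=0,\quad\theta n=0,\quad\theta X=mX,\quad\theta Z=nZ,\quad XZ\neq0,\label{E:core-1}\\
z=G(S,ST,z),\label{E:core-2}\\
\theta u+\left(\frac{m^2(m+n+1)\,T}{1+T}-K\right)u=z_1-\frac{2n-1}{1-ST}.\label{E:core-3}
\end{gather}
\end{definition}

The core system has dimension at most $5$.
Indeed, the $z_\kappa$ are algebraic over the differential field $\QQ(x,m,n,X,Z)$ by Proposition~\ref{P:lift}(\ref{I:finite}), and $u$ satisfies a first order equation over the resulting extension.

\begin{lemma}\label{L:core}
Let $m,n$ be positive integers, let $X=\gamma_1x^m$ and $Z=\gamma_2x^n$ with $\gamma_1,\gamma_2\in\CC^\times$, and let $z=\zeta(S,ST)$.
Then \eqref{E:core-3} has a solution $u\in\HH$ if and only if $E(m)=2n-1$.
If this holds and $\gamma_1=\gamma_2=1$, then there is a solution in $\Ocal$.
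\end{lemma}

\begin{proof}
Let $e=m+n$ and $\gamma=\gamma_1\gamma_2$, so that $S=\gamma x^e$ and $T=\gamma x^{e+1}$.
Multiplying \eqref{E:core-3} by the unit $(1+T)^{m^2}$ turns it into
$$(\theta-K)\bigl((1+T)^{m^2}u\bigr)=\Psi(S,T),\qquad
\Psi(S,T)=(1+T)^{m^2}\left(\zeta_1(S,ST)-\frac{2n-1}{1-ST}\right).$$
By Lemma~\ref{L:resonance}(2), it suffices to prove that
\begin{equation}\label{E:coefficient}
[x^K]\,\Psi(S,T)=\gamma^{2m}\bigl(E(m)-(2n-1)\bigr).
\end{equation}

Regard $\Psi$ as a power series in two variables.
The monomial $S^aT^b$ contributes to $x^K$ when $(a+b)e+b=2me+m$.
Since $0<m<e$, this forces $b=m+je$ and $a+b=2m-j$ for some $j\geq0$.
Then $a=m-j(e+1)$, which is negative unless $j=0$.
So only $S^mT^m=\gamma^{2m}x^K$ contributes.

We have $\zeta_1(S,ST)=\sum\sigma_{ij}S^{i+j}T^j$.
Hence the coefficient of $S^mT^m$ in $(1+T)^{m^2}\zeta_1(S,ST)$ is $E(m)$.
Its coefficient in $(1+T)^{m^2}/(1-ST)$ is $1$.
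This proves \eqref{E:coefficient}.
\end{proof}

It remains to add equations which force the hypotheses of Lemma~\ref{L:core}.

\begin{proof}[Proof of Theorem~\ref{T:five}]
If $\Tcal$ halts, then \eqref{E:halting} and Lemma~\ref{L:core} give a solution of the core system in $\Ocal$, with
$$X=x^m,\qquad Z=x^n,\qquad z=\zeta(S,ST),\qquad m,n\geq1.$$
We call it a \defi{standard solution}. It satisfies $\psi(z)\in x^2\Ocal$.
\medskip

\noindent\emph{Laurent series}:
Let $\Sigma$ be the core system together with
$$xw_1^2=x+X^2,\qquad xw_2^2=x+Z^2,\qquad xw_3^2=x+\psi(z)^2.$$
The new unknowns are algebraic over the old ones, so $\Sigma$ has dimension at most $5$.
By Lemma~\ref{L:valuation}, a standard solution extends to a solution of $\Sigma$ in $\Ocal$.

Conversely, consider a solution of $\Sigma$ in $\CC((x))$.
By Lemma~\ref{L:valuation}, the series $X$, $Z$ and $\psi(z)$ have positive valuation.
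By \eqref{E:core-1} and Lemma~\ref{L:resonance}(1), $m$ and $n$ are positive integers, and $X$ and $Z$ are nonzero multiples of $x^m$ and $x^n$.
By \eqref{E:core-2} and Proposition~\ref{P:lift}(\ref{I:branch}), $z=\zeta(S,ST)$.
Lemma~\ref{L:core} now gives $E(m)=2n-1$, so $\Tcal$ halts.

Apply Proposition~\ref{P:charts} to $\Sigma$ to compute $F_1,\ldots,F_l$ of order at most $5$.
If $\Tcal$ halts, then one of them has a nonsingular solution in $\Ocal$.
If not, then none of them has a nonsingular solution in $\CC((x))$.
An algorithm for any $R$ between these two rings would therefore solve the halting problem. This proves (1).
\medskip

\noindent\emph{Series with real exponents}:
Let $\Sigma'$ be the core system together with
$$\theta w_1=\frac{x}{(1-x)X}-1,\qquad\theta w_2=\frac{x}{(1-x)Z}-1,\qquad x\,\theta w_3=\psi(z)\,w_3,\qquad w_3\neq0.$$
It has dimension at most $8$.
A standard solution extends to a solution of $\Sigma'$ in $\Ocal[x^{-1}]$.
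Indeed, the right sides of the first two equations have no constant term, and we can take $w_3=\exp\int_0^x\psi(z)\,x^{-2}\,dx$.

Conversely, consider a solution of $\Sigma'$ in $\HH$.
By Lemma~\ref{L:resonance}(1), $X=\gamma_1x^m$ with $m$ real.
The equation for $w_1$ shows that
$$\frac{x}{(1-x)X}=\gamma_1^{-1}\sum_{j\geq1}x^{j-m}$$
has constant term $1$, so $m$ is a positive integer.
The same argument applies to $Z$ and $n$.
Since $\val(\theta w_3/w_3)\geq0$, we have $\val(\psi(z))\geq1$.
As before, Proposition~\ref{P:lift}(\ref{I:branch}) and Lemma~\ref{L:core} show that $\Tcal$ halts.
Applying Proposition~\ref{P:charts} to $\Sigma'$ proves (2).
\end{proof}

\end{document}
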